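\documentclass[11pt]{amsart}
\usepackage{palatino, mathpazo}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Green functions and the area theorem]
{Kronecker functions, the area theorem and\\ Green functions on tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short direct proof of the theorem of Lin and Wang that the
Green function of a flat torus has three or five critical points. Two
extra pairs of critical points would produce a non-zero function whose
square has integral zero. The proof uses only Liouville's theorem on
bounded entire functions and Green's formula.

We also derive the existence and uniqueness theorems for the mean field
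equation with parameter $8\pi$, and the criterion which distinguishes
three critical points from five.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

The Green function is among the most basic objects attached to a flat
torus, and it has a closed expression in classical elliptic functions.
Even so, its critical points were counted only recently, and by
indirect means. In this paper we show that the count follows from one
integration by parts.

Let $T = \C/\Lambda$, where $\Lambda = \mathbb{Z}\omega_1 +
\mathbb{Z}\omega_2$ and ${\rm Im}\,(\omega_2/\omega_1) > 0$. Its Green
function $G$ is determined by
$$
-\triangle G = \delta_0 - \frac{1}{|T|}, \qquad \int_T G\,dA = 0.
$$
Let $\sigma$, $\zeta$, $\wp$ be the Weierstrass functions of $\Lambda$,
let $\eta_j = \zeta(z + \omega_j) - \zeta(z)$, and put
$\eta(t\omega_1 + s\omega_2) = t\eta_1 + s\eta_2$ for $t, s \in \R$.
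The critical points of $G$ are the solutions of
$$
Z(z) := \zeta(z) - \eta(z) = 0
$$
(Lemma \ref{gradient}). As $Z$ is odd and doubly periodic, it vanishes
at the three half periods. We call any other critical point {\it extra}.
Thus an extra critical point $a$ has $2a \ne 0$ in $T$, and $-a$ is
another one.

Lin and Wang \cite{LW} related these points to the mean field equation
\begin{equation}\label{mfe}
\triangle u + 8\pi e^u = 8\pi\delta_0 \quad \mbox{on $T$}.
\end{equation}
As usual, a solution is smooth away from $0$, and $u - 4\log|z|$ is
smooth near $0$. The following are their three principal results, with
the original numbering.

\begin{theorem}[Existence]\label{exist}
Equation \eqref{mfe} is solvable exactly when $G$ has an extra critical
point. Each extra pair $\pm a$ gives a scaling family of solutions
$u_{a,\lambda}$, $\lambda \in \R$, and every solution arises in this
way.
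\end{theorem}

\begin{theorem}[Uniqueness]\label{uniq}
All solutions of \eqref{mfe} lie in a single scaling family.
\end{theorem}

\begin{theorem}\label{five}
On every flat torus, $G$ has either three or five critical points.
\end{theorem}

In \cite{LW}, Theorem \ref{five} is deduced from Theorem \ref{uniq},
which is proved by symmetrization, singular isoperimetric inequalities
and continuation in the parameter from $4\pi$ to $8\pi$. Bergweiler and
Eremenko \cite{BE} found a much shorter proof of Theorem \ref{five} by
anti-holomorphic dynamics. They exclude asymptotic curves on the Fatou
set, bound the number of local minima by Fatou's theorem, and count the
saddle points by a degree argument. Degenerate critical points require
a further result on harmonic maps.

Our proof compares two critical points with each other. It needs no
dynamics and no degree, and degenerate points are not a separate case.
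For $a \ne 0$ in $T$, consider the Kronecker function
\begin{equation}\label{phi}
\phi_a(z) = e^{\eta(a)z}\,\frac{\sigma(a - z)}{\sigma(a)\sigma(z)}.
\end{equation}
Its modulus is doubly periodic, and its only zero on $T$ is $a$. Write
$T_\e$ for $T$ with the small disc $|z| < \e$ removed.

\begin{theorem}[Area Lemma]\label{area}
If $a$ and $b$ are critical points of $G$, possibly equal, and
$a + b \ne 0$ in $T$, then
$$
\int_{T_\e} |\phi_a|^2|\phi_b|^2\,dA = \frac{\pi}{\e^2} + O(\e^2)
\quad \mbox{as $\e \to 0$}.
$$
\end{theorem}

The leading term does not depend on $a$ and $b$, and there is no
constant term. So if $a$, $b$ are extra and $b \ne -a$, then
$(|\phi_a|^2 - |\phi_b|^2)^2$ has integral zero, and $a = b$. The
complete proof of Theorem \ref{five} is contained in \S2 and \S3.

In \S4 we prove Theorem \ref{exist} by writing down all solutions in
terms of $\phi_{\pm a}$, and Theorem \ref{uniq} follows. In \S5 we
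compute the integral in the remaining case $a + b = 0$. This gives a
short proof of another known result, which combines theorems of
\cite{BE}, \cite{LW2} and \cite{CFL}:
\medskip

\noindent {\bf Theorem A.} {\it There are five critical points if and
only if $\det D^2G < 0$ at all three half periods. In that case the two
extra points are non-degenerate global minima of $G$.}
\medskip

The work closest to ours in method is that of Chen and Lin \cite{CL}
on multiple Green functions. They use finite parts of divergent
integrals attached to the Lam\'e equation to determine the sign of the
Hessian at each non-trivial critical point, and then bound the number
of such points by a degree count. The sign computation in \S5 is of the
same nature. What we add is the use of the mixed integral for two
different pairs, which makes both the Hessian and the degree
unnecessary for Theorem \ref{five}.

The ingredients are classical. The functions $\phi_a$ go back to
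Kronecker and, as solutions of the Lam\'e equation, to Hermite (see
\cite{Weil} and \cite[Ch.~XXIII]{WW}). Lemma \ref{gronwall} is the
computation behind Gronwall's area theorem \cite{Gr}. The idea of
pairing $|\phi_a|^2$ with $|\phi_b|^2$ was suggested by the
orthogonality of single valued eigenfunctions in the analytic Langlands
correspondence \cite{EFK}. The argument in \S4 is a version of the
monodromy approach of \cite{LW} and \cite{CLW}. None of the results of
these papers is assumed below.

\section{Green Functions and Kronecker Functions}

We use the standard properties of the Weierstrass functions
\cite[Ch.~XX]{WW}. The function $\sigma(z) = z + O(z^5)$ is odd and
entire, its zeros are simple and form the set $\Lambda$, and
$\zeta = \sigma'/\sigma$, $\wp = -\zeta'$. Moreover
\begin{equation}\label{classical}
\sigma(z + \omega_j) = -e^{\eta_j(z + \omega_j/2)}\sigma(z), \qquad
\eta_1\omega_2 - \eta_2\omega_1 = 2\pi i.
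\end{equation}
Write the real linear function $\eta$ as $\eta(z) = \alpha z +
\beta\bar z$. Since $\bar\omega_1\omega_2 - \bar\omega_2\omega_1 =
2i|T|$, the second relation says that $\beta = \pi/|T|$.

\begin{lemma}\label{gradient}
We have $-4\pi G_z = Z$.
\end{lemma}

\begin{proof}
Both sides are odd, and as distributions on $T$ both have $\bar
z$-derivative $\pi\delta_0 - \pi/|T|$. Their difference is an odd
holomorphic function on $T$, hence zero.
\end{proof}

Let $a = t\omega_1 + s\omega_2$ with $t, s \in \R$. We say that a
meromorphic function $f$ on $\C$ has {\it type} $a$ if
$$
f(z + \omega_1) = e^{-2\pi i s}f(z), \qquad
f(z + \omega_2) = e^{2\pi i t}f(z).
$$
This depends only on the class of $a$ in $T$, and $|f|$ is then doubly
periodic. Types add under multiplication and are preserved by
differentiation. By Liouville's theorem,
\begin{equation}\label{liouville}
\mbox{\it an entire function of type $a \ne 0$ vanishes identically,}
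\end{equation}
because it is constant and one of its multipliers differs from $1$.

\begin{lemma}\label{kronecker}
For $a \ne 0$ in $T$, the function $\phi_a$ has type $a$. Modulo
$\Lambda$, its only zero is $a$ and its only pole is $0$, where
$$
\phi_a(z) = \frac{1}{z} - Z(a) + O(z).
$$
In particular, $a$ is a critical point of $G$ if and only if
$\phi_a(z) = 1/z + O(z)$.
\end{lemma}

\begin{proof}
By \eqref{classical}, translation by $\omega_j$ multiplies $\phi_a$ by
$\exp(\eta(a)\omega_j - \eta_j a)$. The exponent is $-2\pi i s$ for
$j = 1$ and $2\pi i t$ for $j = 2$. The rest follows from \eqref{phi}
and $\sigma(a - z)/\sigma(a) = 1 - \zeta(a)z + O(z^2)$.
\end{proof}

By \eqref{liouville}, $\phi_a$ does not depend on the representative of
$a$ used in \eqref{phi}.

\section{Counting Critical Points via the Area Theorem}

\begin{lemma}\label{product}
If $a$, $b$ are critical points of $G$ and $a + b \ne 0$ in $T$, then
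$$
\phi_a\phi_b = -\phi_{a + b}'.
$$
\end{lemma}

\begin{proof}
By Lemma \ref{kronecker}, both sides have type $a + b$, are holomorphic
outside $\Lambda$, and equal $z^{-2} + O(1)$ near $0$. Apply
\eqref{liouville} to their difference.
\end{proof}

\begin{lemma}\label{gronwall}
For every $c \ne 0$ in $T$,
$$
\int_{T_\e} |\phi_c'|^2\,dA = \frac{\pi}{\e^2} + O(\e^2).
$$
\end{lemma}

\begin{proof}
The function $|\phi_c|^2$ is smooth on $T \setminus \{0\}$, and
$\triangle|\phi_c|^2 = 4|\phi_c'|^2$. If $\phi_c = z^{-1} +
\sum_{n \ge 0} k_n z^n$ near $0$, the mean of $|\phi_c|^2$ over the
circle $|z| = r$ is
$$
m(r) = r^{-2} + \sum\nolimits_{n \ge 0} |k_n|^2 r^{2n}.
$$
Green's formula on $T_\e$ gives
$$
4\int_{T_\e} |\phi_c'|^2\,dA = -2\pi\e\, m'(\e)
= \frac{4\pi}{\e^2} + O(\e^2). \qedhere
$$
\end{proof}

These two lemmas prove Theorem \ref{area}.

\begin{proof}[Proof of Theorem \ref{five}]
Let $a$ and $b$ be extra critical points with $b \ne -a$. None of
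$2a$, $a + b$, $2b$ is zero in $T$, so Theorem \ref{area} applies to
each of the pairs $(a, a)$, $(a, b)$, $(b, b)$. Hence
$$
\int_{T_\e} \big(|\phi_a|^2 - |\phi_b|^2\big)^2\,dA
= (1 - 2 + 1)\frac{\pi}{\e^2} + O(\e^2) \longrightarrow 0
\quad \mbox{as $\e \to 0$}.
$$
The integrand is continuous and non-negative, so $|\phi_a| = |\phi_b|$.
Comparing zeros, we get $a = b$. Thus, besides the three half periods,
there is at most one pair $\pm a$ of critical points.
\end{proof}

\begin{example}
Both numbers occur. For $(\omega_1, \omega_2) = (1, e^{\pi i/3})$, the
rotation by $2\pi/3$ preserves $G$ and fixes the point
$(\omega_1 + \omega_2)/3$ of $T$, which is therefore an extra critical
point. For $(\omega_1, \omega_2) = (1, i)$, an extra critical point $a$
would satisfy $ia = \pm a$ by Theorem \ref{five}. Then
$2a = (1 + i)(1 - i)a = 0$, a contradiction.
\end{example}

\section{Existence and Uniqueness via the Lam\'e Equation}

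For $a \ne 0$ in $T$ we have $\phi_{-a}(z) = -\phi_a(-z)$. The product
$\phi_a\phi_{-a}$ is thus even and elliptic. It equals $z^{-2} + O(1)$
near $0$, has no other pole on $T$, and vanishes at $a$. So
\begin{equation}\label{wp}
\phi_a\phi_{-a} = \wp - \wp(a).
\end{equation}

\begin{lemma}\label{wronskian}
If $a$ is an extra critical point, then
$\phi_a'\phi_{-a} - \phi_a\phi_{-a}' \equiv \wp'(a) \ne 0$.
\end{lemma}

\begin{proof}
The difference $d = \phi_a - \phi_{-a}$ is twice the even part of
$\phi_a$, so $d = O(z^2)$ by Lemma \ref{kronecker}. The left hand side
is elliptic and equals $d'\phi_{-a} - d\,\phi_{-a}'$, which has no pole
at $0$. Hence it is constant. By \eqref{wp} its value at $z = a$ is
$\wp'(a)$, and this is non-zero because $2a \ne 0$.
\end{proof}

The solutions in Theorem \ref{exist} are defined by
\begin{equation}\label{family}
e^{-u_{a,\lambda}/2} = \frac{\sqrt\pi}{|\wp'(a)|}
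\Big(e^{\lambda}|\phi_a|^2 + e^{-\lambda}|\phi_{-a}|^2\Big).
\end{equation}
Note that $u_{-a,\lambda} = u_{a,-\lambda}$, and that different values
of $\lambda$ give different values at $z = a$. In terms of
$f = \phi_a/\phi_{-a}$, Lemma \ref{wronskian} gives
$$
u_{a,\lambda} = \log\frac{e^{2\lambda}|f'|^2}
{\pi(1 + e^{2\lambda}|f|^2)^2},
$$
so this is a scaling family in the sense of \cite{LW}.

\begin{proof}[Proof of Theorem \ref{exist}]
Put $w = e^{-u/2}$. Then \eqref{mfe} says that $w$ is smooth and
positive on $T \setminus \{0\}$, that $|z|^2w$ is smooth and positive
near $0$, and that
\begin{equation}\label{det}
\det M = \pi, \qquad \mbox{where} \quad
M = \begin{pmatrix} w & w_{\bar z}\\ w_z & w_{z\bar z}\end{pmatrix}.
\end{equation}
If $w = |y_1|^2 + |y_2|^2$ with $y_1$, $y_2$ holomorphic, then
\begin{equation}\label{gram}
M = YY^*, \qquad \mbox{where} \quad
Y = \begin{pmatrix} y_1 & y_2\\ y_1' & y_2'\end{pmatrix}.
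\end{equation}

Let $a$ be an extra critical point, and let $w$ be the right hand side
of \eqref{family}. It is doubly periodic, it is positive since
$\phi_a$ and $\phi_{-a}$ have no common zero, and it has the required
form at $0$. By \eqref{gram} and Lemma \ref{wronskian} it satisfies
\eqref{det}. So $u_{a,\lambda}$ is a solution.

Conversely, let $u$ be any solution.
\smallskip

Step 1: (The Lam\'e Equation). Differentiating \eqref{det} in $z$, we
find that $Q = w_{zz}/w$ is holomorphic on $T \setminus \{0\}$. The
form of $w$ at $0$ gives $Q = 2z^{-2} + O(|z|^{-1})$. An elliptic
function cannot have just one simple pole, so $Q - 2\wp$ is constant.
The equation $y'' = Qy$ has exponents $-1$ and $2$ at $0$. As $Q$ is
even, the Frobenius method gives an odd solution $z^{-1} + O(z)$ and an
even solution $z^2 + O(z^4)$. By periodicity of $Q$, every solution is
meromorphic on $\C$ with poles only in $\Lambda$, and has the form
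$c/z + O(z)$ at $0$.
\smallskip

Step 2: (Unitary Monodromy). Form the matrix $Y$ from a basis
$y_1, y_2$ of solutions. On $\C \setminus \Lambda$ we have $Y_z = AY$
and $M_z = AM$, where
$A = \left(\begin{smallmatrix} 0 & 1\\ Q & 0\end{smallmatrix}\right)$.
The Hermitian matrix $Y^{-1}M(Y^*)^{-1}$ therefore has zero
$z$-derivative, so it is constant. It is positive definite, because
$w > 0$ and $\det M > 0$. After a change of basis, $M = YY^*$.

Since $M$ is doubly periodic, $Y(z + \omega_j) = Y(z)U_j$ with $U_1$,
$U_2$ unitary. These matrices commute, so a unitary change of basis
makes both diagonal. Now $w = |y_1|^2 + |y_2|^2$, and each $y_j$ has a
type. As $\det Y$ is a non-zero constant, the two types are $a$ and
$-a$ for some $a \in T$.
\smallskip

Step 3: (The Critical Point). Write $y_j = c_j/z + O(z)$. If $c_j = 0$,
then $y_j$ is entire and bounded, hence a non-zero constant, which
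contradicts $y_j'' = Qy_j$. So $y_j$ has just one simple pole modulo
$\Lambda$, and this forces $a \ne 0$. By \eqref{liouville},
$y_1 = c_1\phi_a$ and $y_2 = c_2\phi_{-a}$. Since $y_1$ has no constant
term, $a$ is a critical point by Lemma \ref{kronecker}. It is extra
because $y_1$ and $y_2$ are independent. Finally, \eqref{det} and Lemma
\ref{wronskian} give $|c_1c_2\wp'(a)| = \sqrt\pi$. Thus
$u = u_{a,\lambda}$ with $e^\lambda = |c_1/c_2|$.
\end{proof}

By Theorem \ref{five} there is at most one extra pair $\pm a$, and so
at most one family \eqref{family}. This proves Theorem \ref{uniq}.

\section{Non-degeneracy of Critical Points}

Away from $0$ we have $Z_z = -\wp - \alpha$ and $Z_{\bar z} = -\beta$.
Since $\det D^2G = 4(G_{z\bar z}^2 - |G_{zz}|^2)$, Lemma \ref{gradient}
gives
$$
H(a) := 4\pi^2\det D^2G(a) = \beta^2 - |\wp(a) + \alpha|^2.
$$
This quantity appears as the constant term in the case left out of
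Theorem \ref{area}.

\begin{lemma}\label{hessian}
For every $a \ne 0$ in $T$,
$$
\int_{T_\e} |\phi_a|^2|\phi_{-a}|^2\,dA
= \frac{\pi}{\e^2} - |T|\,H(a) + O(\e^2).
$$
\end{lemma}

\begin{proof}
Near $0$, $Z$ is the sum of $z^{-1} - \beta\bar z$ and a power series
in $z$ without constant term. So on the circle $z = \e e^{i\theta}$,
$$
Z = (\e^{-1} - \beta\e)e^{-i\theta}
+ \sum\nolimits_{n \ge 1} k_n\e^n e^{in\theta}.
$$
Orient this circle counterclockwise. By Stokes' theorem,
\begin{align*}
\int_{T_\e} Z_z\,dA &= \frac{1}{2i}\oint Z\,d\bar z = O(\e^2),\\
\int_{T_\e} \big(|Z_z|^2 - \beta^2\big)\,dA
&= \frac{1}{2i}\oint Z\,d\bar Z
= \pi(\e^{-1} - \beta\e)^2 + O(\e^2).
\end{align*}
As $\pi = \beta|T|$, the second line gives
$\int_{T_\e}|Z_z|^2\,dA = \pi\e^{-2} - \beta^2|T| + O(\e^2)$. By
\eqref{wp}, $|\phi_a\phi_{-a}|^2 = |Z_z + \wp(a) + \alpha|^2$. Expand
this square and integrate.
\end{proof}

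\begin{proof}[Proof of Theorem A]
Let $a$ be an extra critical point and $p$ a half period. Expanding the
squares, and using Theorem \ref{area} and Lemma \ref{hessian} with
$p = -p$, we obtain
\begin{align*}
\int_T \big(|\phi_a|^2 - |\phi_{-a}|^2\big)^2\,dA &= 2|T|\,H(a),\\
\int_T \big(|\phi_a|^2 - |\phi_p|^2\big)^2\,dA &= -|T|\,H(p).
\end{align*}
Both integrals are positive, because $\phi_a$, $\phi_{-a}$ and $\phi_p$
have different zeros. Hence $H(a) > 0$ and $H(p) < 0$.

Conversely, suppose that $H < 0$ at all three half periods. Since
$G \to +\infty$ at $0$, the function $G$ attains its minimum, and it
cannot do so at a half period. So there is an extra critical point. By
Theorem \ref{five} and the evenness of $G$, the minimum is attained
precisely at the two extra points, and these are non-degenerate by the
first part.
\end{proof}

\end{document}
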